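\documentclass[11pt]{amsproc}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\fold}{fold}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Flows of flowable Brouwer homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37E30}
\keywords{Brouwer homeomorphisms, Reeb foliations, topological conjugacy.}

\begin{abstract}
Let $h$ be a fixed point free homeomorphism of the plane which is the
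time one of a topological flow. We determine exactly which flows on the
singular set of $h$ extend to flows of the plane with time one $h$, and we
show that all the flows with time one $h$ are mutually conjugate. For Reeb
homeomorphisms this completes a theorem of S. Matsumoto on the boundary flows.
\end{abstract}

\maketitle

\section{Introduction}

A {\em Brouwer homeomorphism} is a homeomorphism of the plane which
preserves the orientation and fixes no point. It is {\em flowable} if it is
the time one of a topological flow. Such a flow is never unique, and this
paper describes how the various flows are related.

The question has been studied for {\em Reeb homeomorphisms}. These are the
homeomorphisms of the band $B=\R\times[0,1]$ which move every point forward
along its leaf in a Reeb foliation. One of them is {\em standard} if it is
conjugate to the map $(x,y)\mapsto(2x,y/2)$ of the closed quadrant with the
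origin removed. F. Le Roux \cite{L} classified the flows along a Reeb
foliation by means of the transit time $f$ from one boundary component
$\partial_0B$ to the other $\partial_1B$. F. B\'eguin and Le Roux \cite{BL}
found nonstandard flowable Reeb homeomorphisms, as well as non flowable ones.
By \cite{LORS}, two flows with the same time one and the same Reeb foliation
agree on $\partial B$.

S. Matsumoto \cite{M} dropped the assumption on the foliation. He showed that
for a standard Reeb homeomorphism every pair of boundary flows with the right
time one extends to $B$. For a nonstandard flowable one, he found a
homeomorphism between $\partial_0B$ and $\partial_1B$ which commutes with all
the flows. His examples show that this necessary condition for extension is
sufficient in some cases and not in others.

We give a necessary and sufficient condition, valid for every flowable Brouwer
homeomorphism. Let $\Phi=\{\Phi^t\}$ be a flow of the plane whose time one $h$
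has no fixed point. Two distinct orbits are {\em nonseparated} if they have no
disjoint neighbourhoods in the orbit space. The role of $\partial B$ is taken by
the {\em singular set} $Z$, the closure of the union of the nonseparated
orbits. These orbits may accumulate, or even be dense.
In Sect.\ 2 we read off from the transit times of $\Phi$ a family of
homeomorphisms between nonseparated orbits, which we call {\em links}.
They come from two sources: the turning of a transit time, and the simultaneous
variation of the transit times between three orbits. Our main result is the
following.

\begin{Theorem}\label{main}
Let $\Phi$ be a flow of the plane whose time one $h$ has no fixed point.

(1) A flow on $Z$ with time one $h\vert_Z$ extends to a flow of the plane with
time one $h$ if and only if it has the same orbits as $\Phi\vert_Z$ and
commutes with every link.

(2) Every flow with time one $h$ is conjugate to $\Phi$ by a homeomorphism which
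preserves each orbit in $Z$. Consequently two flows of the plane without
stationary points are conjugate if and only if their time one maps are conjugate.
\end{Theorem}

For a flow on $B$ whose time one is a Reeb homeomorphism, identify each
$\partial_iB$ with $\R$ so that the flow becomes $R_t(x)=x+t$.
The condition then takes a simple form.

\begin{Theorem}\label{reeb}
Let $h$ be a flowable Reeb homeomorphism of $B$.

(1) If $h$ is nonstandard, there are $\alpha\in\R$ and a group $\Gamma$, equal to
$\R$ or to $q^{-1}\Z$ for an integer $q\geq1$, with the following property.
Flows $\psi_i$ on $\partial_iB$ ($i=0,1$) with time one $h$ extend to a flow on
$B$ with time one $h$ if and only if
$$
R_\beta\circ\psi_0^t=\psi_0^t\circ R_\beta\ \ \mbox{ and }\ \
R_\alpha\circ\psi_1^t=\psi_0^t\circ R_\alpha,\ \ \
\forall\beta\in\Gamma,\ \forall t.
$$
Each of these groups $\Gamma$ occurs.

(2) All the flows on $B$ with time one $h$ are conjugate. Thus the classification
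of Reeb flows in \cite{L} also classifies the flowable Reeb homeomorphisms.
\end{Theorem}

The coset $\alpha+\Gamma$ is computed from $f$ in Sect.\ 5. The theorem of
\cite{M} for nonstandard $h$ is the necessity of the second equation, and the
two examples there are the cases $\Gamma=\Z$ and $\Gamma=\R$. (The preprint
\cite{BS} states that, for finitely many fundamental regions, the orbit
foliation alone determines $h$ up to conjugacy and inversion. This is not
compatible with \cite{BL}, and we do not use it.)

We owe to \cite{L} the use of transit times, and to \cite{M} the idea that their
extreme values yield maps commuting with all the flows. The argument of
\cite{M}, an induction on dyadic times, is replaced here by the classical device
of averaging over a circle action, together with a maximum principle.
Sect.\ 2 contains the definitions. The necessity in Theorem \ref{main} (1) is
shown in Sect.\ 3 and the sufficiency in Sect.\ 4. The remaining statements are
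proved in Sect.\ 5, and Sect.\ 6 gives examples.

\section{Preliminaries}

We use the following classical facts (\cite{W}, \cite{K}, \cite{HR}).
The orbits of $\Phi$ form a topological foliation, each orbit is a properly
embedded line, and a transversal meets each orbit at most once. Thus the orbit
space $L$ is a second countable 1-manifold, in general non Hausdorff, and the
plane is a principal $\R$-bundle over $L$. We identify a subset of $L$ with the
corresponding union of orbits.

An {\em arc} is a subset of $L$ homeomorphic to an interval. An interior point of
an arc separates its two halves in $L$. Hence {\em the intersection of two arcs
is a subinterval of both.} Over any arc there is a {\em time function}, i.e.\ a
continuous function $x$ with $x\circ\Phi^t=x+t$. Together with a parameter $y$ of
the arc it gives coordinates $(x,y)$, in which $h(x,y)=(x+1,y)$.

Parametrize a compact arc by $y\in[0,1]$. The germ of the subset $(0,1]$ at $0$
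will simply be called a {\em germ}. An orbit to which $y$ converges as $y\to0$ is
a {\em limit orbit} of the germ. By the intersection property, every cluster
point of the germ is a limit orbit $O$, and $(0,1]\cup\{O\}$ is an arc. A germ is
{\em branching} if it has more than one limit orbit. Two distinct orbits are
nonseparated if and only if they are limit orbits of one germ. Cover $L$ by
countably many open arcs. Each of them contains at most one limit orbit of a
given germ, and a branching germ is an end of the intersection of two of them.
So there are countably many branching germs, each with countably many limit orbits.

Let $O_0,O_1,\dots$ be the limit orbits of a germ, and let $x_j$ be a time
function over $(0,1]\cup\{O_j\}$. Define the {\em transit times}
$f_{ij}:(0,1]\to\R$ by
$$
f_{ij}(y)=x_i-x_j.
$$
For $i\neq j$ the function $f_{ij}$ tends to $\infty$ or to $-\infty$ as $y\to0$,
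since a finite cluster value would give $O_i=O_j$.

The first lemma is essentially known; compare \cite{HT} and \cite{Le}.

\begin{lemma}\label{orbits}
A flow $\Psi$ with time one $h$ has the same singular set $Z$ as $\Phi$, and the
same orbits in $Z$.
\end{lemma}

\begin{proof}
For a point $q$, let $N(q)$ be the set of points $p$ such that $\xi_n\to p$ and
$h^{k_n}\xi_n\to q$ for some points $\xi_n$ and integers $k_n$ with
$\abs{k_n}\to\infty$. Such a point $p$ is not on the orbit of $q$, as one sees
with a time function, and the two orbits are nonseparated. Conversely if
$p\in O_0$ and $q\in O_1$, choose $y_n\to0$ with
$f_{01}(y_n)-x_0(p)+x_1(q)\in\Z$. The points with $x_0=x_0(p)$ and $y=y_n$ show
that $p\in N(q)$.

So $N(q)$ is the union of the countably many orbits nonseparated from that of $q$.
This holds for both flows. A path in $L$ with countable image is constant, and
the same is true in the orbit space of $\Psi$. Hence the flows have the same
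orbits in $N(q)$, and the same set $Z$. For $z\in Z$ and small $t$, the points $z$
and $\Psi^tz$ have the same $y$-coordinate, by continuity. Therefore each
$\Psi$-orbit in $Z$ lies in a $\Phi$-orbit, and vice versa.
\end{proof}

For a continuous function $f$ on a compact interval $I$, let
$\osc(f,I)=\max_If-\min_If$. Let $\fold(f,I)$ be the largest distance from $f(b)$
to the segment joining $f(a)$ and $f(c)$, for $a\leq b\leq c$ in $I$.
An {\em $\ep$-fold} of $f$ is an interval on which $f$ has oscillation $\ep>0$
and takes the same extreme value at both endpoints. The opposite extreme value is
its {\em tip}. If $\fold(f,I)\geq\ep$, then $I$ contains an $\ep$-fold.
If $I=[v,w]$ and $f(v)\leq f(w)$, then
\begin{equation}\label{mono}
f(y)-f(z)\leq2\fold(f,I)\ \ \mbox{ for }\ v\leq y\leq z\leq w.
\end{equation}
Indeed otherwise the triples $(v,y,z)$ and $(y,z,w)$ would give $f(v)>f(w)$.

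For compact intervals $I_n\subset(0,1]$, we write $I_n\to0$ if $\max I_n\to0$.
Let $i\neq j$. A compact interval $W\subset\R$ is {\em regular} for $(i,j)$ if,
whenever $I_n\to0$ and $f_{ij}(I_n)\subset W+k_n$ with $k_n\in\Z$, we have

\smallskip
(R1) $\fold(f_{ij},I_n)\to0$, and

(R2) $\min\{\osc(f_{il},I_n),\osc(f_{jl},I_n)\}\to0$ for every other limit orbit $O_l$.

\smallskip\noindent
A real number $s$ is {\em critical} for $(i,j)$ if it is interior to no regular
interval. For any $s$, define $\tau_s:O_j\to O_i$ by $x_i\circ\tau_s=x_j+s$.
The {\em links} are the maps $\tau_s$ with $s$ critical, for all branching germs
and all $i\neq j$. Another choice of the time functions adds to $f_{ij}$ a
function with a finite limit at $0$, so the links depend only on $\Phi$.

\begin{lemma}\label{chain}
A compact interval which contains no critical number is regular.
\end{lemma}

\begin{proof}
Subintervals of regular intervals are regular. By compactness it suffices to show
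that if $[a,c]$ and $[b,d]$ are regular and $a<b<c<d$, then so is $[a,d]$.
Write $f=f_{ij}-k_n$ on $I_n$. An $\ep$-fold with $\ep\leq c-b$ is mapped into one
of the two intervals, and (R1) follows.

For (R2) we may assume that $f(I_n)$ lies in neither interval. Fix $b<b'<c'<c$
and take $p_n,r_n\in I_n$ with $f(p_n)=b'$ and $f(r_n)=c'$, say $p_n<r_n$.
By (R1), for large $n$ the part of $I_n$ to the left of $r_n$ is mapped into
$[a,c]$, and the part to the right of $p_n$ into $[b,d]$. On each part one of
$f_{il}$, $f_{jl}$ has oscillation $o(1)$. It is the same function on both parts,
because $f_{il}-f_{jl}=f_{ij}$ changes by $c'-b'$ on $[p_n,r_n]$.
\end{proof}

Now let $\psi$ be a flow on $Z$ with time one $h$ and with the same orbits as
$\Phi$. Define a continuous map $G:Z\to Z$, preserving each orbit, by
\begin{equation}\label{G}
x(G\xi)=\int_0^1\bigl(x(\psi^t\xi)-t\bigr)\,dt.
\end{equation}
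This does not depend on the time function $x$. The integrand has period one, so
$G\circ\psi^t=\Phi^t\circ G$. Let $\DD$ be the convex set of the increasing
homeomorphisms of $\R$ which commute with $R_1$, with the uniform distance.
On $O_j\subset Z$ we have $x_j\circ G=g_j\circ x_j$ for some $g_j\in\DD$, and
(\ref{G}) says that $g_j^{-1}-\id$ has mean zero. The substitution $t=g_j(x)$
shows that $g_j-\id$ has mean zero as well. Put
$$
u_x^{ij}(s)=g_i(x)-g_j(x-s).
$$
The maps $u_x^{ij}\in\DD$ depend continuously on $x\in\R/\Z$, so they and their
inverses are uniformly equicontinuous. Since
$(u^{ij}_x)^{-1}(s)=x-g_j^{-1}(g_i(x)-s)$, we have
\begin{equation}\label{mean}
\int_0^1u_x^{ij}(s)\,dx=s,\qquad \int_0^1(u_x^{ij})^{-1}(s)\,dg_i(x)=s.
\end{equation}
Let
$$
K_{ij}=\{s\mid u_x^{ij}(s)=s,\ \forall x\}=\{s\mid g_i\circ R_s=R_s\circ g_j\}.
$$
This set is closed and invariant by $\Z$. Also $K_{ji}=-K_{ij}$ and
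$K_{ij}+K_{jl}\subset K_{il}$, and $K_{ij}=\R$ if and only if $g_i=g_j=\id$.

The map $\tau_s$ commutes with $\psi$ if and only if $g_i\circ R_s\circ g_j^{-1}$
is a translation, that is, if and only if $u_x^{ij}(s)$ is independent of $x$.
By (\ref{mean}) this means $s\in K_{ij}$. In view of Lemma \ref{chain}, the flow
$\psi$ commutes with every link if and only if the following holds for every
branching germ.

\smallskip
(C) {\em For $i\neq j$, every compact interval disjoint from $K_{ij}$ is regular
for $(i,j)$.}

\smallskip
From now on we use the coordinates $(x,y)$ with $x=x_0$, and write
$f_j=f_{0j}$ and $u_x^j=u_x^{0j}$. Thus $x_j=x-f_j(y)$ and $f_0=0$.

\section{Proof of Theorem \ref{main} (1): necessity}

Let $\Psi$ be a flow of the plane with time one $h$. By Lemma \ref{orbits}, the
above applies to $\psi=\Psi\vert_Z$, and we must verify (C). The numbering of
the limit orbits is arbitrary, so we consider the pair $(0,1)$, with $O_2$ as the
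third orbit in (R2).

Since $O_j$ is a $\Psi$-orbit and is compact modulo $h$, the function $y$ is
uniformly small along the $\Psi$-orbit of a point at which $y$ is small. For
small $y$ we can therefore define
$$
\bar x_j(\xi)=\int_0^1\bigl(x_j(\Psi^t\xi)-t\bigr)\,dt.
$$
The function $\bar x_j-g_j\circ x_j$ is continuous, invariant by $h$ and zero on
$O_j$. Hence it tends to $0$ uniformly as $y\to0$, and at $\xi=(x,y)$ we get
\begin{equation}\label{average}
\int_0^1f_j(y(\Psi^t\xi))\,dt=\bar x_0(\xi)-\bar x_j(\xi)=u_x^j(f_j(y))+o(1).
\end{equation}
The left side is constant along the $\Psi$-orbits. So if $(x,y)$ and $(x',y')$
are on one $\Psi$-orbit, then uniformly as $y\to0$,
\begin{equation}\label{key}
f_j(y')=\gamma^j_{x,x'}(f_j(y))+o(1),\ \ \mbox{ where }\
\gamma^j_{x,x'}=(u^j_{x'})^{-1}\circ u^j_x.
\end{equation}
The maps $\gamma^j_{x,x'}$ form a compact connected family in $\DD$, closed under
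inversion. Let $M_j\in\DD$ be their pointwise maximum. Then
$$
\{\gamma^j_{x,x'}(s)\mid x,x'\in\R\}=[M_j^{-1}s,M_js].
$$
We have $M_js=s$ if $s\in K_{0j}$, and $M_js>s$ otherwise.

For small $y$, let $T(y)$ be the set of the $\Phi$-orbits which meet some
$\Psi$-orbit meeting the $\Phi$-orbit $y$. It is a compact interval containing
$y$, and $T(y)\to0$ as $y\to0$. The function $x$ takes all real values along a
$\Psi$-orbit, so every pair $(x,x')$ occurs in (\ref{key}). In particular
$f_j(T(y))$ is within $o(1)$ of $[M_j^{-1}f_j(y),M_jf_j(y)]$ in the Hausdorff
distance. By the intermediate value theorem,
\begin{equation}\label{T}
T(y)\subset T(v)\cup[v,w]\cup T(w)\ \ \mbox{ if }\ v\leq y\leq w.
\end{equation}

\begin{lemma}\label{R1}
A compact interval disjoint from $K_{0j}$ satisfies (R1) for $(0,j)$.
\end{lemma}

\begin{proof}
Otherwise there are $\ep$-folds $[v_n,w_n]\to0$ of $f_j$ whose tips
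$c_n=f_j(y_n)$ converge modulo $\Z$ to some $s\notin K_{0j}$. Assume that the
tips are maxima, the other case being symmetric. There is $z_n\in T(y_n)$ with
$f_j(z_n)=M_jc_n+o(1)$. This exceeds $c_n$ for large $n$, so
$z_n\notin[v_n,w_n]$. By (\ref{T}) we have $z_n\in T(v_n)\cup T(w_n)$, whence
$f_j(z_n)\leq M_j(c_n-\ep)+o(1)$. In the limit $M_js\leq M_j(s-\ep)$,
a contradiction.
\end{proof}

For (R2) we need the following rigidity.

\begin{lemma}\label{rigid}
Let $W_j$ be a component of $\R\setminus K_{0j}$ ($j=1,2$), and let
$\phi:W_1\to W_2$ be a homeomorphism such that
$\phi\circ\gamma^1_{x,x'}=\gamma^2_{x,x'}\circ\phi$ for all $x,x'$.
Then $\phi$ is a translation.
\end{lemma}

\begin{proof}
We first show that $\phi$ is affine. Call a continuous function $w$ on $W_1$
{\em harmonic} if
$$
w(s)=\int_0^1\!\!\int_0^1w(\gamma^1_{x,x'}(s))\,dg_0(x')\,dx,\ \ \forall s\in W_1.
$$
By (\ref{mean}), the affine functions and $\phi$ are harmonic. The right side is
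the mean of $w$ for a measure with support $[M_1^{-1}s,M_1s]$, which is a
neighbourhood of $s$. Hence a harmonic function which attains its maximum or its
minimum is constant.

If $W_1$ and $W_2$ are bounded, apply this to the difference of $\phi$ and the
affine function with the same boundary values. Otherwise one of them is $\R$,
since $K_{0j}$ is periodic. Exchanging the indices if necessary, assume $W_1=\R$.
We claim that a harmonic function $w$ which is bounded below is constant. Choose
$c$ with $\abs{\gamma^1_{x,x'}(s)-s}\leq c$ for all $x,x',s$. For $\ep>0$ the
function $w(s)+\ep\abs{s}$ attains its minimum, and it has the mean value
property at the points with $\abs{s}>c$. So a minimum point of least absolute
value lies in $[-c,c]$. Letting $\ep\to0$ we get $\inf w=\min_{[-c,c]}w$, and the
claim follows. Now $\phi(s+1)-\phi(s)$ is harmonic and of constant sign, so it is
a constant $\lambda$. Then $\phi(s)-\lambda s$ is periodic and harmonic, hence
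constant.

Thus in all cases $\phi(s)=\lambda s+\mu$ with $\lambda\neq0$. By hypothesis the
map $\phi'=u_x^2\circ\phi\circ(u_x^1)^{-1}$ does not depend on $x$. Integrating
$(u_x^2)^{-1}\circ\phi'=\phi\circ(u_x^1)^{-1}$ against $dg_0(x)$ and using
(\ref{mean}), we find $\phi'=\phi$. The equation
$u_x^2\circ\phi=\phi\circ u_x^1$ reads
$$
g_2\bigl((1-\lambda)x+\lambda z-\mu\bigr)=(1-\lambda)g_0(x)+\lambda g_1(z)-\mu
\ \ \mbox{ for }\ x-z\in W_1.
$$
Assume $\lambda\neq1$. The mixed derivative in $x$ and $z$, taken in the sense of
distributions, shows that $g_2$ is affine. So $g_2=\id$ by the normalization.
Then $(1-\lambda)(g_0(x)-x)=-\lambda(g_1(z)-z)$ for $x-z\in W_1$. Both sides must
be constant, so $g_0=g_1=\id$ and $K_{01}=\R$, a contradiction.
\end{proof}

\begin{lemma}\label{R2}
A compact interval $W$ disjoint from $K_{01}$ satisfies (R2) for $(0,1)$.
\end{lemma}

\begin{proof}
Let $I_n\to0$ and $f_1(I_n)\subset W+k_n$. It suffices to find a subsequence
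along which the oscillation on $I_n$ of $f_2$, or of $f_{12}=f_2-f_1$, tends to
$0$. Choose $y_n\in I_n$ and put $F_n=(f_1-k_n,f_2-k_n')$. For suitable integers
$k_n'$ and along a subsequence, $F_n(y_n)$ converges to a point $(s_1,s_2)$,
with $s_1\in W$.

Fix $k$, and let $J_n^k=T^k(y_n)$ be the interval obtained by applying $T$
$k$ times. Then $J_n^k\to0$. By (\ref{key}), $F_n(J_n^k)$ converges in the
Hausdorff distance to the set $\Sigma_k$ of the images of $(s_1,s_2)$ by the
compositions of $k$ maps of the form $\gamma^1_{x,x'}\times\gamma^2_{x,x'}$.
The increasing union $\Sigma=\bigcup_k\Sigma_k$ is an orbit of the group
generated by these maps. The $j$-th projection of $\Sigma_k$ is
$[M_j^{-k}s_j,M_j^ks_j]$. If $s_j\notin K_{0j}$, these intervals exhaust the
component $W_j$ of $\R\setminus K_{0j}$ which contains $s_j$.

By Lemma \ref{R1}, $\fold(f_1,J_n^k)\to0$. So the two values of $f_1-k_n$ at the
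endpoints of $J_n^k$ approach $M_1^{-k}s_1$ and $M_1^ks_1$. For $k$ large these
are outside $W$, and hence $I_n\subset J_n^k$ for large $n$. Therefore
$F_n(I_n)$ lies within $o(1)$ of $\Sigma_k$. If $s_2\in K_{02}$, then the second
coordinate is constant on $\Sigma$, and we are done.

Otherwise we also have $\fold(f_2,J_n^k)\to0$. By (\ref{mono}), each $\Sigma_k$,
and hence $\Sigma$, is monotone: the product $(a-a')(b-b')$ does not change sign
as $(a,b)$ and $(a',b')$ range over $\Sigma$. If $\Sigma$ had two points over one
$s\in W_1$, then by homogeneity it would have two points over every $s\in W_1$.
This would give uncountably many disjoint open intervals. The same applies to the
other projection. So $\Sigma$ is the graph of a monotone bijection
$\phi:W_1\to W_2$. By Lemma \ref{rigid}, $\phi$ is a translation, and therefore
$\osc(f_2-f_1,I_n)\to0$.
\end{proof}

Lemmas \ref{R1} and \ref{R2} show (C), and the necessity is proved.

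\section{Proof of Theorem \ref{main} (1): sufficiency}

Let $\psi$ be a flow on $Z$ with time one $h$ and the same orbits as $\Phi$, which
satisfies (C). Our aim is the following.

\begin{proposition}\label{extend}
The map $G$ extends to a homeomorphism $H$ of the plane which commutes with $h$.
\end{proposition}

Then $H^{-1}\circ\Phi^t\circ H$ is the required extension of $\psi$.
We begin with one branching germ.

\begin{lemma}\label{local}
For any $t\in(0,1)$ there are a closed subset $S$ of $(0,1]$, contained in
$(0,t]\setminus Z$, and a continuous family $\eta_x$ ($x\in\R/\Z$) of increasing
homeomorphisms of $(0,1]$, equal to the identity off $S$, such that for every $j$
\begin{equation}\label{goal}
f_j(\eta_x(y))-u_x^j(f_j(y))\to0\ \ \mbox{ as }y\to0,\mbox{ uniformly in }x.
\end{equation}
\end{lemma}

\begin{proof}
Let $d_{ij}(y)=\dist(f_{ij}(y),K_{ij})$, which is $\infty$ if $K_{ij}$ is empty.
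We make two observations. The first is that
\begin{equation}\label{onZ}
d_{0j}(y)\to0\ \ \mbox{ as }y\to0\mbox{ within }Z.
\end{equation}
Indeed on an orbit $y\in Z$ let $g_{j,y}$ express $G$ in the coordinate $x_j$.
Then $g_{0,y}(x)-g_{j,y}(x-f_j(y))=f_j(y)$, and $g_{j,y}\to g_j$ as $y\to0$. So
every cluster value of $f_j(y)$ modulo $\Z$ is in $K_{0j}$.

The second is that for distinct $i,j,l$,
\begin{equation}\label{three}
\min\{d_{ij}(y),d_{il}(y),d_{jl}(y)\}\to0\ \ \mbox{ as }y\to0.
\end{equation}
Suppose that all three are at least $2\rho>0$ at points $y_n\to0$. Let $I_n$ be
the largest interval with right endpoint $y_n$ on which $f_{ij}$, $f_{il}$ and
$f_{jl}$ stay within $\rho$ of their values at $y_n$. One of the three
oscillations on $I_n$ is at least $\rho$. Along a subsequence, (R2) applies to
each of the three pairs, so the two smallest oscillations tend to $0$. This
contradicts $f_{ij}+f_{jl}=f_{il}$.

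\medskip
{\em Case 1. Some $K_{0j}$ is empty, say $K_{01}$.}
By (\ref{onZ}) we may decrease $t$ so that $S=(0,t]$ misses $Z$. Assume
$f_1\to\infty$, the other sign being symmetric. Every compact interval is regular
for $(0,1)$, so $\fold(f_1,I_n)\to0$ whenever $I_n\to0$. Hence
$$
\tilde f(y)=\max(f_1\vert_{[y,t]})-y
$$
is a homeomorphism of $(0,t]$ onto some $[c,\infty)$, with $\tilde f-f_1\to0$.
Let $\hat u_x(s)$ be the median of $c+(s-c)/2$, $u_x^1(s)$ and $c+2(s-c)$. This is
a homeomorphism of $[c,\infty)$, equal to $u_x^1$ for large $s$. Put
$\eta_x=\tilde f^{-1}\circ\hat u_x\circ\tilde f$ on $S$. Then (\ref{goal}) holds
for $j=1$.

Let $j\geq2$. Since $K_{0j}+K_{j1}\subset K_{01}$, we can write
$\{a,b\}=\{0,1\}$ with $K_{bj}$ empty. By (\ref{three}) we have $d_{aj}\to0$.
As $f_{aj}$ is continuous and unbounded near $0$, this forces $K_{aj}=\R$,
i.e.\ $g_a=g_j=\id$.

We claim that $\osc(f_{aj},I_n)\to0$ if $I_n\to0$ and $\osc(f_1,I_n)$ is bounded.
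If not, pass to a subsequence along which $\osc(f_{aj},I_n)$ is bounded away from
$0$. Then (R2) for $(0,1)$ gives $\osc(f_{bj},I_n)\to0$, and (R2) for $(b,j)$ now
gives $\osc(f_{ab},I_n)\to0$. This is impossible, since $f_{aj}=f_{ab}+f_{bj}$.

The claim applies to the interval between $y$ and $\eta_x(y)$. If $a=0$, then
$u_x^j=\id$ and (\ref{goal}) follows. If $a=1$, then
$u_x^j(s)=u_x^1(s)=s+g_0(x)-x$, and (\ref{goal}) follows from the case $j=1$,
because $f_j=f_1+f_{1j}$.

\medskip
{\em Case 2. No $K_{0j}$ is empty.}
Adding constants to the $x_j$ ($j\geq1$) does not affect (\ref{goal}), so assume
$0\in K_{0j}$ for all $j$. Then $g_j=g_0$, the map $u_x=u_x^j$ does not depend on
$j$, and all the $K_{ij}$ are equal to one closed group $K\supset\Z$.
If $K=\R$, take $\eta_x=\id$. Otherwise $K=q^{-1}\Z$. The maps $u_x$ fix $K$
pointwise and commute with the translations by $K$. Let $\omega$ be a common
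increasing modulus of continuity for them. Write $\norm{s}=\dist(s,K)$ and
$d_m(y)=\max_{j\leq m}\norm{f_j(y)}$.

Fix $m\geq1$ and $0<\ep<1/(10q)$. By (\ref{three}), (R1) and (\ref{onZ}), the
following hold in a neighbourhood of $0$.

\smallskip
(i) For distinct $i,j,l\leq m$, one of $\norm{f_{ij}}$, $\norm{f_{il}}$,
$\norm{f_{jl}}$ is at most $\ep/10$ at each point.

(ii) If $j\leq m$ and $\norm{f_j}\geq\ep/2$ on $I$, then $\fold(f_j,I)\leq\ep/10$.

(iii) $d_m<\ep$ on $Z$.

\smallskip
Let $I$ be an interval in this neighbourhood on which $d_m\geq\ep$. At a point of
$I$, apply (i) to $0$, $j$ and an index realizing $d_m$. We see that each
$j\leq m$ is either {\em near}, $\norm{f_j}\leq\ep/10$, or {\em far},
$\norm{f_j}\geq9\ep/10$. By connectedness the type of $j$ is constant on $I$. In
particular $f_1$ is bounded on $I$, so the set $\{d_m<\ep\}$ accumulates at $0$.
Moreover if $j$ and $l$ are far, then by (i) $f_l-f_j$ stays within $\ep/10$ of a
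single element of $K$.

Now take an interval in the neighbourhood with $d_m<\ep$ at both endpoints.
We define $\eta_x$ on it. Let $(p,r)$ be a component of $\{d_m>\ep\}$ in this
interval, and choose an index $j$ which is far on $[p,r]$. Then $f_j([p,r])$ lies
in a component $(c,c+1/q)$ of $\R\setminus K$, and each of $f_j(p)$, $f_j(r)$ is
within $\ep$ of one of its ends. If this is the same end, (ii) gives
$d_m\leq2\ep$ on $[p,r]$. Otherwise call $[p,r]$ a {\em crossing}. By uniform
continuity there are finitely many crossings, and by (iii) they miss $Z$.

On a crossing there is a homeomorphism $\tilde f:[p,r]\to[c,c+1/q]$ with
$\abs{\tilde f-f_j}\leq2\ep$. For example if $f_j(p)<f_j(r)$, then
$\max(f_j\vert_{[p,y]})$ is within $\ep/5$ of $f_j(y)$ by (ii) and (\ref{mono}),
and we add to it the increasing affine function which corrects the values at $p$
and $r$. Put $\eta_x=\tilde f^{-1}\circ u_x\circ\tilde f$ on each crossing, and
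$\eta_x=\id$ elsewhere. On a crossing, each $f_l$ ($l\leq m$) is within $3\ep$ of
$\kappa$ or of $\tilde f+\kappa$, for a constant $\kappa\in K$. Off the crossings
$d_m\leq2\ep$. Hence on the whole interval
$$
\abs{f_l(\eta_x(y))-u_x(f_l(y))}\leq3\ep+\omega(3\ep),\ \ \ l\leq m.
$$

Finally choose $\ep_m$ decreasing to $0$, and then $t\geq t_1>t_2>\cdots\to0$ such
that $d_m(t_m)<\ep_m$ and (i)--(iii) hold on $(0,t_m]$ for $(m,\ep_m)$.
Then also $d_m(t_{m+1})<\ep_m$. Carry out the construction on each
$[t_{m+1},t_m]$ with $(m,\ep_m)$, and let $S$ be the union of all the crossings.
\end{proof}

To assemble these maps we need suitable coordinates. A component of
$L\setminus Z$ is an open arc, which we call a {\em strip}. Form a sequence of
arcs, each with a fixed time function, consisting of

\smallskip
(a) countably many compact arcs whose interiors cover $L$, and

(b) for each strip $U$, an arc obtained by adding to $U$ one limit orbit at each
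end which has one.

\smallskip\noindent
Let $\Lambda(U)$ be the first arc of the sequence which contains $U$.

\begin{lemma}\label{master}
Let $e$ be a germ with a limit orbit in $Z$. There is an arc $\Lambda(e)$ of the
sequence, containing $e$ and one of its limit orbits, such that
$\Lambda(U)=\Lambda(e)$ for every strip $U$ which meets a sufficiently small
representative of $e$.
\end{lemma}

\begin{proof}
If $e$ is an end of a strip $U$, take $\Lambda(e)=\Lambda(U)$. Otherwise $Z$
accumulates at $0$ in $(0,1]$, and we let $\Lambda(e)$ be the first arc which
contains $e$. It contains infinitely many points of $Z$, so it is of type (a) and
contains a limit orbit. By the intersection property there is a small
$\delta\in Z\cap(0,1]$ such that $(0,\delta]$ is contained in $\Lambda(e)$ and
misses all the earlier arcs. A strip which meets $(0,\delta]$ is contained in it.
\end{proof}

For each such germ $e$ we take as $O_0$ the limit orbit in $\Lambda(e)$, and as
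$x=x_0$ the time function of $\Lambda(e)$. We choose the representative $(0,1]$ so
small that Lemma \ref{master} applies to it.

\begin{proof}[Proof of Proposition \ref{extend}]
Let $e_1,e_2,\dots$ be the branching germs and $N_1,N_2,\dots$ their
representatives. For $k\neq l$, either $e_k$ is eventually outside $N_l$, or it
converges in $N_l$ to a point. This point is a limit orbit of $e_k$, so it is in
$Z$. In both cases $e_k$ is eventually outside any closed subset of $N_l$ which
misses $Z$. It is also eventually outside any compact subset of $L\setminus Z$.

Therefore we can apply Lemma \ref{local} to $e_1,e_2,\dots$ in turn, obtaining
$S_k$ and $\eta^k_x$, with $t$ so small at each step that the following hold.
The sets $S_k$ are mutually disjoint and form a locally finite family in
$L\setminus Z$. For $l<k$, either $S_k$ misses $N_l$, or $S_k\subset N_l$ and the
functions $f_j$ ($j\leq k$) of $e_l$ have oscillation at most $1/k$ on $S_k$.

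On each strip define $\eta_x$ to be $\eta_x^k$ on $S_k$ and the identity
elsewhere. This is a continuous periodic family of increasing homeomorphisms of
the strip. It satisfies (\ref{goal}) for every $e_l$, as $y\to0$ outside $Z$.
Indeed $\eta_x(y)$ differs from $\eta_x^l(y)$ only if $y\in S_k$ for some
$k\neq l$, and such $k$ tends to $\infty$ as $y\to0$. In that case
$\eta_x^l(y)=y$ and $\abs{f_j(\eta_x(y))-f_j(y)}\leq1/k$ for large $k$.

In the coordinates of an arc $\Lambda$ of the sequence, $G$ has the form
$(x,y)\mapsto(G_y(x),y)$, where $y\mapsto G_y$ is a continuous map from
$Z\cap\Lambda$ to $\DD$. Since $\DD$ is convex, we can extend it continuously to
$\Lambda$ by affine interpolation. Define $H=G$ on $Z$. On a strip $U$ define, in
the coordinates of $\Lambda(U)$,
$$
H(x,y)=(G_{y'}(x),y'),\ \ \mbox{ where }\ y'=\eta_x(y).
$$
Then $H$ is a bijection which commutes with $h$, and it is continuous on $Z$ and
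on each strip.

It remains to consider points $\xi_n\notin Z$ converging to $z\in Z$. We may
assume that they are on one side of the orbit of $z$, so that this orbit is a
limit orbit $O_j$ of a germ $e$, and $\xi_n=(a_n,y_n)$ with $y_n\to0$.
Then $y_n'=\eta_{a_n}(y_n)\to0$, since either $e$ is an end of a strip or the
strips containing $y_n$ tend to $0$. Hence $G_{y_n'}\to g_0$. By (\ref{goal}),
which is trivial for $j=0$,
\begin{align*}
x_j(H\xi_n)&=G_{y_n'}(a_n)-f_j(y_n')=g_0(a_n)-u^j_{a_n}(f_j(y_n))+o(1)\\
&=g_j(x_j(\xi_n))+o(1).
\end{align*}
Thus $H\xi_n\to Gz$. So $H$ is a continuous bijection of the plane, and it is a
homeomorphism by the invariance of domain.
\end{proof}

\section{Proofs of Theorem \ref{main} (2) and Theorem \ref{reeb}}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $\Psi$ be a flow with time one $h$. By Sect.\ 3, Proposition \ref{extend}
applies to $\Psi\vert_Z$. Replacing $\Psi^t$ by $H\circ\Psi^t\circ H^{-1}$, we may
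assume that $\Psi=\Phi$ on $Z$. Then all the $g_j$ are the identity.

Let $U$ be a strip, with the coordinates $(x,y)$ of $\Lambda(U)$. It is a strip
for $\Psi$ too. For a $\Psi$-orbit $Q\subset U$ let $b(Q)=\max_Qy$. This is a
continuous function of $Q$. Modulo $h$, the orbits $Q$ are disjoint essential
simple closed curves in an open annulus. If $Q'$ lies above $Q$, then $Q'$ meets
the vertical ray going up from a highest point of $Q$. So $b$ is injective.
It takes values near both ends of $U$, because the $\Psi$-orbits which meet a
given $\Phi$-orbit fill a compact subset of the annulus. Hence $b$ is a
homeomorphism between the two orbit spaces of $U$.

Define $H'=\id$ on $Z$, and for $\xi\in Q\subset U$ put
$$
H'(\xi)=\Bigl(\int_0^1\bigl(x(\Psi^t\xi)-t\bigr)\,dt,\ b(Q)\Bigr).
$$
Then $H'$ is a bijection, continuous on each strip, and
$H'\circ\Psi^t=\Phi^t\circ H'$. Let $\xi\notin Z$ tend to $z\in O_j\subset Z$
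along a germ, with the coordinates chosen after Lemma \ref{master}. The
$\Phi$-orbit of $H'\xi$ meets the $\Psi$-orbit $Q$ of $\xi$, so $y(H'\xi)\to0$.
By (\ref{key}), the oscillation of $f_j\circ y$ on $Q$ tends to $0$. The first
equality in (\ref{average}) now gives
$$
x_j(H'\xi)=\bar x_0(\xi)-f_j(y(H'\xi))=\bar x_j(\xi)+o(1)\longrightarrow x_j(z).
$$
So $H'$ is continuous, and hence is a homeomorphism.

For the last assertion, note that a flow of the plane without stationary points
has no periodic orbit. If the time one maps of two such flows are conjugate, we
can make them equal by a conjugacy and apply what has been proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reeb}]
Let $\Phi$ be a flow on $B$ with time one $h$. Its orbit foliation is a Reeb
foliation (\cite[Sect.\ 3]{M}). Any flow on $B$ extends to the plane as a product
on the two complementary half planes, and the time one of the extension depends
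only on that of the flow. For the extension of $\Phi$ we have $Z=\partial B$,
and there is one branching germ, with $O_i=\partial_iB$. A flow or a
homeomorphism of the plane which preserves $O_0$ and $O_1$ preserves $B$. Thus
(2) follows from Theorem \ref{main} (2).

The function $f=f_{01}$ is the transit time of \cite{L} and \cite{M}, and (R2) is
void. Call $s\in\R$ a {\em fold value} if, for some $\ep>0$, there are $\ep$-folds
$I_n\to0$ of $f$ whose tips converge to $s$ modulo $\Z$. An interval with a fold
value in its interior is not regular, and a compact interval without fold values
is regular. So the set $C$ of the critical numbers is the closure of the set of
the fold values. By Theorem \ref{main} (1), the pair $(\psi_0,\psi_1)$ extends if
and only if
\begin{equation}\label{pair}
R_s\circ\psi_1^t=\psi_0^t\circ R_s,\ \ \ \forall s\in C,\ \forall t.
\end{equation}
If $C$ is empty, then $f$ differs by $o(1)$ from a monotone function, as in
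Case 1 of Lemma \ref{local}. In this case $h$ is standard (\cite{L}; see
\cite[Sect.\ 2]{M}). Hence for nonstandard $h$ we can choose $\alpha\in C$. Let
$\Gamma$ be the closed subgroup of $\R$ generated by $C-\alpha$. It contains $\Z$,
so it is $\R$ or $q^{-1}\Z$. Since the translations which commute with $\psi_0$
form a closed group, (\ref{pair}) is equivalent to the condition in (1).
Example \ref{ex1} below realizes every $\Gamma$.
\end{proof}

\section{Examples}

The first example completes Theorem \ref{reeb}. The second shows that (R2) cannot
be left out of the definition of links.

\begin{example}\label{ex1}
For any $\beta\in(0,1]$ there is a flowable Reeb homeomorphism for which $\Gamma$
is the closure of $\Z+\beta\Z$.
\end{example}

By \cite{L}, any continuous function which tends to $\infty$ at $0$ is the transit
time of a Reeb flow. Take a sequence $y_1>y_1'>y_2>y_2'>\cdots$ tending to $0$. Let
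$$
f(y_n)=n,\qquad f(y_n')=n-\beta,
$$
and let $f$ be monotone in between. Then $C=\Z\cup(\Z-\beta)$. For $\beta=1$ this
is the first example of \cite{M}, and $\beta=1/q$ gives $\Gamma=q^{-1}\Z$. For
irrational $\beta$ we get $\Gamma=\R$. So two critical numbers modulo $\Z$ are
enough to make the boundary flows unique.

\begin{example}
There is a flow $\Phi$ with exactly three nonseparated orbits, whose transit times
are all monotone, such that every flow with the same time one agrees with $\Phi$
on $Z$.
\end{example}

Remove the points $(0,0)$ and $(3,0)$ from the half plane $\{(v,y)\mid y\geq0\}$.
Let $\rho$ be the minimum of $1$ and the distance to these two points, and
consider the flow of $\rho\,\partial/\partial v$. It has three boundary orbits
$O_0$, $O_1$, $O_2$. Gluing a half plane with a product flow along each of them,
we obtain a flow $\Phi$ of the plane. Choose the time functions which vanish on
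the lines $v=-3/2$, $3/2$ and $9/2$ respectively. Then $f_{01}=f_{12}$ is strictly
monotone on $(0,1]$, and $f_{02}=2f_{01}$. Hence (R2) fails for every
nondegenerate interval and every pair. All the maps $\tau_s$ are links, so for
any flow with the same time one we have $K_{ij}=\R$ and $g_0=g_1=g_2=\id$.
By contrast, for a Reeb flow a monotone transit time leaves the two boundary
flows completely free.

\begin{thebibliography}{LORS}

\bibitem[BL]{BL} F. B\'eguin and F. Le Roux, {\em Ensemble oscillant d'un
hom\'eomorphisme de Brouwer, hom\'eomorphismes de Reeb,} Bull. Soc. Math. France
{\bf 131} (2003), 149--210.

\bibitem[BS]{BS} S. Bhunia and G. Sorcar, {\em Conjugacy of free mappings embedded
in a flow,} preprint, arXiv:2211.08556.

\bibitem[HR]{HR} A. Haefliger and G. Reeb, {\em Vari\'et\'es (non s\'epar\'ees)
\`a une dimension et structures feuillet\'ees du plan,} Enseign. Math. {\bf 3}
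(1957), 107--125.

\bibitem[HT]{HT} T. Homma and H. Terasaka, {\em On the structure of the plane
translation of Brouwer,} Osaka Math. J. {\bf 5} (1953), 233--266.

\bibitem[K]{K} W. Kaplan, {\em Regular curve-families filling the plane, I,}
Duke Math. J. {\bf 7} (1940), 154--185.

\bibitem[L]{L} F. Le Roux, {\em Classes de conjugaison des flots du plan
topologiquement \'equivalents au flot de Reeb,} C. R. Acad. Sci. Paris S\'er. I
Math. {\bf 328} (1999), 45--50.

\bibitem[LORS]{LORS} F. Le Roux, A. G. O'Farrell, M. Roginskaya and I. Short,
{\em Flowability of plane homeomorphisms,} Ann. Inst. Fourier {\bf 62} (2012),
619--639.

\bibitem[Le]{Le} Z. Le\'sniak, {\em On strongly irregular points of a Brouwer
homeomorphism embeddable in a flow,} Abstr. Appl. Anal. (2014), Art. ID 638784.

\bibitem[M]{M} S. Matsumoto, {\em Flows of flowable Reeb homeomorphisms,}
Ann. Inst. Fourier {\bf 62} (2012), 887--897; arXiv:1104.3637.

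\bibitem[W]{W} H. Whitney, {\em Regular families of curves,} Ann. of Math.
{\bf 34} (1933), 244--270; and {\em Cross-sections of curves in 3-space,}
Duke Math. J. {\bf 4} (1938), 222--226.

\end{thebibliography}

\end{document}
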